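\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cae}{\mathcal{E}}
\newcommand{\cag}{\mathcal{G}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\can}{\mathcal{N}}
\newcommand{\cao}{\mathcal{O}}
\newcommand{\caq}{\mathcal{Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{quCZ}{Question CZ}
\newtheorem*{quEff}{Question E}
\theoremstyle{definition}
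\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Elliptic surfaces and towers with fixed branch locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost all elliptic curves over $\bbq(t)$ of given height at least $2$ have no non-zero point over the maximal abelian extension of $\ov\bbq(t)$ unramified outside the bad places. The proof has two ingredients. The first is a positive answer, for very general elliptic surfaces, to a question of Corvaja and Zannier on ranks over arbitrary \'etale covers. The second bounds the order of the characters that occur in the Mordell--Weil groups of an abelian tower. The bound involves only the genus, the number of branch points and one prime of good reduction.
\end{abstract}
\maketitle

\section{Introduction and discussion}

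By a \emph{triple} $(C,S,E)$ over a field $F$ of characteristic zero we mean a smooth, projective, geometrically connected curve $C$, a reduced divisor $S\subset C$, and a non-isotrivial elliptic scheme $E$ over $U:=C-S$. We write $g$ for the genus of $C$ and $s$ for the degree of $S$. Put $K:=\ov F(C)$. Let $\Omega$ be the maximal extension of $K$ unramified outside $S$, and $\Omega^{\ab}$ its maximal abelian subextension.

By the Lang--N\'eron theorem, $E(K')$ is finitely generated for each finite extension $K'/K$. We are concerned with the groups $E(\Omega)$ and $E(\Omega^{\ab})$. A character of $\Gal(\Omega^{\ab}/K)$ is called \emph{active} if it occurs in $E(\Omega^{\ab})\otimes\bbc$. Dolce and Tropeano \cite{DT} recently proved that there are only finitely many active characters and that $E(\Omega^{\ab})$ is finitely generated. This answered questions of Silverman \cite{Si} and Ellenberg \cite{El}. We consider the following two questions.

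\begin{quCZ}[Corvaja--Zannier {\cite[\S1.1]{CZ}}]
Does $E(\Omega)$ have finite rank?
\end{quCZ}

\begin{quEff}
How large can $E(\Omega^{\ab})$ be in terms of the equations of $E$, and what is this group for a typical curve over $\bbq(t)$?
\end{quEff}

The answer to Question CZ is yes for elliptic modular surfaces, by a theorem of Shioda \cite{Sh}, and no for a special curve constructed in \cite[\S6.3]{DT}. This leaves open which behaviour is the general one.

Fix $h\ge2$. For polynomials $A,B$ in $t$ of degrees at most $4h$ and $6h$, let
$$E_{A,B}:\quad y^2=x^3+A(t)x+B(t).$$
Take $C=\bbp^1$, and let $S$ consist of $0$, $\infty$ and the roots $t_i$ of $4A^3+27B^2$. Then $\Omega^{\ab}$ is obtained from $\ov F(t)$ by adjoining the roots of all orders of $t$ and of every $t-t_i$. Our main theorem is the following. It is a consequence of the more general Theorems \ref{th:generic} and \ref{th:special}.

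\begin{theorem}\label{th:main}
Let $h\ge2$.
\begin{enumerate}
\item If the $10h+2$ coefficients of $A,B\in\bbc[t]$ are algebraically independent over $\bbq$, then $E_{A,B}(\Omega)$ is a torsion group.
\item Among the pairs $A,B\in\bbz[t]$ with coefficients in $[-X,X]$, the proportion for which $E_{A,B}(\Omega^{\ab})=0$ tends to $1$ as $X\to\infty$.
\end{enumerate}
\end{theorem}

Hilbert's irreducibility theorem does not suffice to pass from (1) to (2). Each finite layer of the tower excludes a thin set of parameters, and there are infinitely many layers. We need a bound for the active characters that is uniform in the curve.

Suppose that $F$ is a number field. A prime number $p$ is \emph{good} for $(C,S,E)$ if there is a prime $\mathfrak p$ of $F$, unramified over $p$, with the following property. Over the local ring at $\mathfrak p$, the curve $C$ extends to a smooth proper curve, $S$ extends to a finite \'etale divisor, and $E$ extends to an elliptic scheme over the complement of that divisor. All but finitely many primes are good.

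\begin{theorem}\label{th:bound}
There is a constant $c=c(g,s)$ with the following property. Let $(C,S,E)$ be a triple over any number field, and let $p\ge c$ be a good prime. Then every active character of order prime to $p$ has order at most $p^{c}$.
\end{theorem}

\begin{corollary}\label{co:rank}
Let $\Delta$ be the product of the primes that are not good. There is a constant $c'=c'(g,s)$ such that the orders of all active characters, and the rank of $E(\Omega^{\ab})$, are at most $(2+\log\Delta)^{c'}$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{th:bound} follows the strategy of \cite{DT}. Three of its ideas are found there:
\begin{enumerate}
\item the Frobenius step, which comes from the splitting of Deligne and Illusie \cite{DI};
\item the comparison of the growth rates $p^i$ and $p^{2i}$ on the Jacobian;
\item the drop in dimension forced by varying the allowed poles.
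\end{enumerate}
The constants in \cite{DT} depend on the triple, and $p$ is chosen in terms of the order of the character. What is new here is that any one large good prime can be used, with constants depending only on $g$ and $s$. To achieve this we do all the counting on the special fibre. A pigeonhole argument and an average replace the period evaluations and the discrepancy estimate used in \cite{DT}.
\end{remark}

\begin{remark}
Ulmer \cite{Ul} proved that a very general complex elliptic surface of height at least $3$ has no non-zero point over any \emph{rational} extension of $\bbc(t)$. In Theorem \ref{th:main}(1) the genus is arbitrary and the branch locus is fixed instead. The proof differentiates points in the manner of Manin \cite{Ma}, using Kolchin's logarithmic derivative, and ends with Shioda's theorem. Over the base field itself, the vanishing of the rank for almost all integral coefficients was conjectured by Cowan and proved by Kloosterman \cite{Kl}. Theorem \ref{th:main}(2) extends this to the whole abelian tower.
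\end{remark}

\begin{remark}
We do not prove a bound for $\rk E(\Omega^{\ab})$ in terms of $g$ and $s$ alone. Nor do we know whether Theorem \ref{th:main}(2) holds, up to torsion, with $\Omega$ in place of $\Omega^{\ab}$.
\end{remark}

In \S2 we attach to an active character a sequence of polar parts in characteristic $p$. In \S3 we count the line bundles that can carry such a sequence. Theorem \ref{th:bound} and its corollary are proved in \S4. Section 5, which is independent of \S\S2--4, treats arbitrary covers. In \S6 we prove a specialization theorem for the abelian tower and complete the proof of Theorem \ref{th:main}.

\section{Geometric tools}

Let $p\ge5$, $k=\ov\bbf_p$ and $W=W(k)$. The modular curve $X(3)$ over $W$ is $\bbp^1$ with four cusps, and its Hodge bundle has degree $1$.

Until the end of the proof of Theorem \ref{th:local}, $C$ is a smooth proper curve over $W$ with geometrically connected fibres of genus $g$, and $S$ is a union of $s$ disjoint sections. We are given a morphism $\mu:C\to X(3)$ of degree $h$, with $1\le h<p$, such that the preimage of the cusps is supported on $S$. The curve $E$ is the pull-back of the universal curve. Put $\Lambda:=\Omega^1_{C/W}(S)$.

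Let $(V,\nabla)$ be the pull-back of the first logarithmic de Rham cohomology of the universal generalized elliptic curve. It has a Hodge subbundle $\omega$ of degree $h$, and $V/\omega=\omega^{-1}$. The connection induces the Kodaira--Spencer map
$$\theta:\omega\longrightarrow\omega^{-1}\otimes\Lambda .$$
On $X(3)$ this is an isomorphism. Since $h<p$, the map $\mu$ is separable modulo $p$, so $\theta$ is non-zero modulo $p$. On the special fibre, let $Z$ be its divisor, and put
$$r:=\deg Z=2g-2+s-2h,\qquad \can:=\omega\otimes\Lambda(2Z),\qquad d:=\deg\can .$$
As $r\ge0$, the numbers $h,r,d$ are bounded in terms of $g$ and $s$.

We use two results of Faltings \cite[Theorems 5.3 and 6.2]{Fa}.

\begin{enumerate}
\item[(F1)] $V$ is a logarithmic Fontaine--Laffaille module with weights $0,1$. Thus each local logarithmic lift $\sigma$ of Frobenius gives a horizontal $\sigma$-linear map $\Phi:V\to V$. This map is divisible by $p$ on $\omega$, and so is $\Phi\otimes\sigma^*$ on $V\otimes\Lambda$. We denote both quotients by $\Phi_1$. If $e_0,e_1$ is a local basis of $V$ with $e_0\in\omega$, then $u_0:=\Phi_1(e_0)$, $u_1:=\Phi(e_1)$ is again a basis.

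\item[(F2)] Let $\rho:C'\to C$ be a cyclic cover of degree prime to $p$, \'etale outside $S$, with $C'$ smooth over $W$. Put $U'=\rho^{-1}(C-S)$. Then $H^1_{\text{\'et}}(U'_{\ov{W[1/p]}},V_pE(-1))$ is crystalline. Its filtered Frobenius module is, functorially, $\mathbb H^1(C',\rho^*V\to\rho^*(V\otimes\Lambda))[1/p]$.
\end{enumerate}

We now work on the special fibre, without changing notation. There $\Phi$ kills $\omega$ and $\Phi_1$ kills $\omega\otimes\Lambda$. For two lifts $\sigma_a,\sigma_b$, Taylor's formula gives a $p$-linear map $\kappa_{ab}:V\otimes\Lambda\to V$ which kills $\omega\otimes\Lambda$ and satisfies
\begin{equation}\label{eq:taylor}
\Phi_{1,b}-\Phi_{1,a}=\kappa_{ab}\circ\nabla\quad\text{on }\omega .
\end{equation}
These maps extend by $p$-linearity to rational sections. Both \eqref{eq:taylor} and the identity $\nabla\Phi_1=\Phi_1\nabla$ remain true for rational sections of $\omega$.

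If $e$ is a local section of $\omega(Z)$, then $\theta(e)$ is regular. Hence $\nabla\Phi_1(e)$ is a regular section of $V\otimes\Lambda$, and the polar part of $\Phi_1(e)$ does not depend on the lift. For a line bundle $L$, put
$$Q(L):=H^0\bigl(C,(\omega(Z)/\omega)\otimes L\bigr),$$
a space of dimension $r$. We obtain a $p$-linear map
$$\psi:Q(L)\longrightarrow H^0\bigl(C,(V(pZ)/V)\otimes L^p\bigr),\qquad e\otimes l\longmapsto\Phi_1(e)\otimes l^p .$$

Let $D=\sum_{x\in S}D_x\,x$ with $0\le D_x<p$. Put $L':=L^p(D)$, and assume that $\deg L'\le0$. Give $L'$ the logarithmic connection for which $p$-th powers are horizontal. We call $D$ \emph{regular} if $D_x<p-r$ for all $x$.

\begin{definition}
An element $\xi'\in Q(L')$ is a \emph{$D$-successor} of $\xi\in Q(L)$ if there is a rational section $v$ of $V\otimes L'$, with polar part $\psi(\xi)-\xi'$, such that $\eta:=\nabla v$ is a rational section of $\omega\otimes\Lambda\otimes L'$.
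\end{definition}

The image of $\psi(\xi)$ modulo $\omega$ is a polar part for $\omega^{-1}\otimes L'$. Let $o(\xi)\in H^1(C,\omega^{-1}\otimes L')$ be its class.

\begin{lemma}\label{le:succ}
A $D$-successor of $\xi$ exists if and only if $o(\xi)=0$. In that case $v$, $\xi'$ and $\eta$ are unique and depend $p$-linearly on $\xi$, and $\eta\in H^0(C,\can\otimes L')$.
\end{lemma}

\begin{proof}
The image $\bar v$ of $v$ in $\omega^{-1}\otimes L'$ has a prescribed polar part. Such a section exists exactly when $o(\xi)=0$, and it is unique because the degree is negative. Since $\theta\ne0$, it has a unique rational lift $v$ with $\nabla v\equiv0$ modulo $\omega$.

Locally, let $e$ represent $\xi$. Write $v=\Phi_1(e)-e'+y$, with $y$ a regular section of $V\otimes L'$ and $e'$ a rational section of $\omega\otimes L'$. Then $\nabla v+\nabla e'$ is regular. Reducing modulo $\omega$, we see that $\theta(e')$ is regular, so $e'$ is a section of $\omega(Z)\otimes L'$. Its polar part is $\xi'$, and the poles of $\eta$ are bounded by $2Z$.
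\end{proof}

\begin{lemma}\label{le:nonzero}
If $D$ is regular and $\xi\neq0$ has a $D$-successor, then $\eta\ne0$.
\end{lemma}

\begin{proof}
Work near a point where $\xi\ne0$, and trivialize $L$ there. Then $\xi$ is represented by $fe_0$, where $f$ has a pole. Write $v=au_0+bu_1$. The function $a-f^p$ has a pole of order at most $r+\max D_x<p$. Hence $a\ne0$.

Let $\varpi$ generate $\Lambda$ locally, and write $\theta(e_0)=\vartheta e_1\otimes\varpi$. Put $\zeta=\sigma^*\varpi/p$; the Cartier operator sends $\zeta$ to $\varpi$. We have $\nabla u_1=0$ and $\nabla u_0=\vartheta^pu_1\otimes\zeta$. If $\nabla v=0$, then $a=a_0^p$ for some $a_0$, and $db+(a_0\vartheta)^p\zeta=0$. Applying the Cartier operator gives $a_0\vartheta\varpi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:path}
Let $D^{(0)},\dots,D^{(R)}$ be regular divisors, with $R\ge1$, such that
$$\deg L^p\bigl(\max(D^{(j)},D^{(j+1)})\bigr)\le0\quad(0\le j<R),\qquad \deg L^p\bigl(\min_jD^{(j)}\bigr)<-d .$$
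Then no non-zero $\xi\in Q(L)$ has a $D^{(j)}$-successor for every $j$.
\end{lemma}

\begin{proof}
Suppose that it does, and regard the corresponding sections $v_j$ as rational sections of $V\otimes L^p$. The difference $\bar v_j-\bar v_{j+1}$ is a global section of $\omega^{-1}\otimes L^p(\max(D^{(j)},D^{(j+1)}))$, so it is zero. Hence all the $v_j$ coincide. Their common derivative is a global section of $\can\otimes L^p(\min_jD^{(j)})$, which has negative degree. This contradicts Lemma \ref{le:nonzero}.
\end{proof}

Let $\rho:C'\to C$ be a geometrically connected cyclic cover as in (F2), of degree $n$. Let $\Gamma$ be the group of characters of its Galois group, with values in $W^\times$. Write $\rho_*\cao_{C'}=\bigoplus_{\chi\in\Gamma}L_\chi$. For $x\in S$, let $\alpha_x(\chi)\in[0,1)$ be the valuation of a local generator of $L_\chi$, normalized so that a parameter of $C$ at $x$ has valuation $1$. The vector $\alpha(\chi)\in[0,1)^S$ is additive in $\chi$ modulo $\bbz^S$. On the special fibre we have
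\begin{equation}\label{eq:digits}
\deg L_\chi=-\sum_x\alpha_x(\chi),\qquad L_{\chi^p}=L_\chi^p(D(\chi)),\qquad D(\chi):=\sum_x\lfloor p\alpha_x(\chi)\rfloor\,x .
\end{equation}

\begin{proposition}\label{pr:chain}
Suppose that a generator of $\Gamma$ is active for the generic fibre. Then there are non-zero elements $\xi_\chi\in Q(L_\chi)$, indexed by the generators of $\Gamma$, such that $\xi_{\chi^p}$ is the $D(\chi)$-successor of $\xi_\chi$.
\end{proposition}

\begin{proof}
Let $H$ be the de Rham cohomology over $W$ appearing in (F2). Let $\Fil^1H$ be the first cohomology of the subcomplex $\rho^*\omega\to\rho^*(V\otimes\Lambda)$. Modulo $p$, neither this subcomplex nor the quotient $\rho^*\omega^{-1}$ has any $H^0$. Hence $\Fil^1H\subset H$, and both groups are torsion-free.

Let $M$ be the Mordell--Weil group of $E$ over the geometric generic fibre of $C'$. Since $M\otimes\bbq$ is a rational representation, all generators of $\Gamma$ are active. Kummer theory embeds $M\otimes\bbq_p$ in $H^1_{\text{\'et}}(U'_{\ov{W[1/p]}},V_pE)$. The Galois group of $W[1/p]$ acts on $M$ through a finite quotient. A crystalline representation with finite image is unramified, so this action is trivial on $M\otimes\bbq_p$. Thus (F2) gives an equivariant injection
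$$M\otimes\bbq_p\hookrightarrow\{z\in\Fil^1H[1/p]\;:\;\Phi_1z=z\}.$$
Fix an orbit of generators under $\chi\mapsto\chi^p$. Its idempotent has coefficients in $\bbz_p$. So there is a class $z\in\Fil^1H$, not in $p\Fil^1H$, supported on this orbit and satisfying $\Phi_1z=z$.

Cover $C$ by affine open sets with Frobenius lifts $\sigma_a$. These lift uniquely to the Kummer \'etale cover $C'$. Represent $z$ modulo $p$ by a cocycle $(w_a,e_{ab})$, with $e_{ab}$ in $\rho^*\omega$ and $w_b-w_a=\nabla e_{ab}$. Let $e_a$ be the section of $\rho^*(\omega(Z))$ such that $\theta(e_a)\equiv w_a$ modulo $\omega$. Then
$$e_{ab}=e_b-e_a,\qquad w_a=\eta+\nabla e_a,$$
where $\eta$ is a rational section of $\rho^*(\omega\otimes\Lambda)$ independent of $a$. The polar parts of the $e_a$ define an element $\xi=\sum_\chi\xi_\chi$.

The class $\Phi_1z$ is represented by $(\Phi_{1,a}w_a,\ \Phi_{1,b}e_{ab}+\kappa_{ab}w_a)$. By \eqref{eq:taylor}, this equals
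$$(\nabla\Phi_{1,a}e_a,\ \Phi_{1,b}e_b-\Phi_{1,a}e_a).$$
Since $\Phi_1z=z$, we obtain $(w_a,e_{ab})$ by adding to this cocycle a coboundary $(\nabla y_a,y_b-y_a)$ with $y_a$ regular. Therefore
$$v:=\Phi_{1,a}e_a-e_a+y_a$$
is independent of $a$, and $\nabla v=\eta$. Taking the $\chi^p$-component shows that $\xi_{\chi^p}$ is the $D(\chi)$-successor of $\xi_\chi$.

Suppose that some $\xi_\chi$ in the orbit is zero. By the uniqueness in Lemma \ref{le:succ}, going round the orbit gives $\xi=0$ and $\eta=0$. Then $(w_a,e_{ab})$ is the coboundary of the regular cochain $(e_a)$. So $z\in p\Fil^1H$, a contradiction.
\end{proof}

\section{Counting line bundles in characteristic $p$}

We remain on the special fibre. Given $L_0$ and divisors $D_0,\dots,D_{N-1}$, put $L_{i+1}=L_i^p(D_i)$. We always assume that $-s\le\deg L_i\le0$ for $0\le i\le N$. A \emph{chain} is a sequence of non-zero elements $\xi_i\in Q(L_i)$, $0\le i\le N$, in which $\xi_{i+1}$ is the $D_i$-successor of $\xi_i$.

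\begin{proposition}\label{pr:count}
There are constants $N$ and $c_1$, depending only on $g$ and $s$, with the following property. Let $p\ge c_1$, and fix an integer $e$ and regular divisors $D_0,\dots,D_{N-1}$. Then at most $p^{c_1}$ line bundles $L_0\in\Pic^e(C)$ carry a chain.
\end{proposition}

We may assume that $g\ge1$ and $r\ge1$. We normalize all Poincar\'e bundles to be trivial along one fixed point of $C$. We write $\Theta$ for a theta line bundle on any component of $\Pic(C)$. Recall that a line bundle algebraically equivalent to $\Theta^m$ is globally generated for $m\ge2$, and very ample for $m\ge3$.

\begin{lemma}\label{le:picard}
Let $m\ge2g-1$, and let $\cae$ be the direct image on $\Pic^m(C)$ of the Poincar\'e bundle.
\begin{enumerate}
\item $\cae$ is a quotient of a sum of line bundles algebraically equivalent to $\Theta^{-1}$.
\item Let $f:T\to\Pic^m(C)$ be a map from a smooth projective curve. If a line bundle $\mathcal B$ has a non-zero map to $f^*\cae$, then $\deg f^*\Theta\le-gm\deg\mathcal B$.
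\end{enumerate}
\end{lemma}

\begin{proof}
We use the following standard facts \cite[Chapter VII]{ACGH}. The bundle $\det\cae$ is algebraically equivalent to $\Theta^{-1}$. The bundle of lines in $\cae$ is the symmetric power $C^{(m)}$. The pull-back of its $\cao(1)$ to $C^m$ is a product of pull-backs of line bundles of degree $1$ from the factors.

(1) Evaluation at $m+1$ points makes $\cae$ a subbundle of a sum of algebraically trivial line bundles. So each exterior power of $\cae^\vee$ is a quotient of such a sum. Now use $\cae\cong\bigwedge^{\rk\cae-1}\cae^\vee\otimes\det\cae$.

(2) On $\Pic^0(C)^m$ we have, numerically,
$$m\sum_i\pr_i^*\Theta-\Bigl(\sum_i\pr_i\Bigr)^*\Theta=\sum_{i<j}(\pr_i-\pr_j)^*\Theta .$$
The right side is nef, and $\Theta$ has degree $g$ on $C$. Hence $\cao(gm)\otimes\Theta^{-1}$ is nef on $C^{(m)}$. The saturation of $\mathcal B$ defines a lift $T\to C^{(m)}$ of $f$, along which $\cao(1)$ has degree at most $-\deg\mathcal B$.
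\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:count}]
Let $\caL_0$ be the Poincar\'e bundle over $J:=\Pic^e(C)$, and put $\caL_{i+1}=\caL_i^p(D_i)$. Up to translation, the classifying map of $\caL_i$ is multiplication by $p^i$. It multiplies the class of $\Theta$ by $p^{2i}$. Consider the vector bundles
$$\caq_i=\pr_*\bigl((\omega(Z)/\omega)\otimes\caL_i\bigr),\qquad \cag_i=R^1\pr_*(\omega^{-1}\otimes\caL_i)$$
on $J$. Let $P\to J$ be the bundle of lines in $\caq_0$, and let $\Sigma\subset P$ be the set of points $(L_0,[\xi_0])$ that begin a chain. We shall choose $N$ at the end.

The bundle $\caq_0$ is a successive extension of algebraically trivial line bundles. So $\caq_0^\vee\otimes\Theta^2$ is globally generated, and $\mathcal A:=\cao(1)\otimes\Theta^5$ is very ample on $P$. We take degrees with respect to $\mathcal A$. The degree of $P$ depends only on $g$ and $r$, and we assume that $p>\max(\deg P,gd)$.

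By Serre duality and Lemma \ref{le:picard}(1), the bundle $\cag_i^\vee\otimes\Theta^m$ is globally generated for $m\ge p^{2i}+2$. Hence
\begin{equation}\label{eq:gg}
\cag_i^\vee\otimes\cao(-p^i)\otimes\mathcal A^{p^{2i}}
=\cag_i^\vee\otimes\Theta^{3p^{2i}+2p^i}\otimes(\cao(1)\otimes\Theta^2)^{p^{2i}-p^i}
\end{equation}
is globally generated on $P$.

\smallskip
\emph{Claim.} Let $Y\subset P$ be an irreducible subvariety of degree at most $p^a$, where $a<N$ is an integer. Suppose that $Y$ meets $\Sigma$ and is not contained in a fibre of $P\to J$. Then $Y\cap\Sigma$ lies in a divisor of $Y$ of degree at most $p^{2a+2}\deg Y$.
\smallskip

The construction in Lemma \ref{le:succ} works on $C\times Y$, with the absolute Frobenius and the connection relative to $Y$. It commutes with restriction to points of $Y$. Start with the tautological map $\xi_0:\cao_Y(-1)\to\caq_0$. A map $\xi_{i-1}:\cao_Y(-p^{i-1})\to\caq_{i-1}$ has an obstruction $o_i:\cao_Y(-p^i)\to\cag_i$. If $o_i=0$, we obtain maps
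$$\xi_i:\cao_Y(-p^i)\to\caq_i,\qquad \eta_i:\cao_Y(-p^i)\to\pr_*(\can\otimes\caL_i).$$

Suppose that we reach a non-zero $o_i$ with $i\le a+1$. It vanishes on $Y\cap\Sigma$. Pairing it with a suitable section of \eqref{eq:gg} gives a non-zero section of $\mathcal A^{p^{2i}}$ on $Y$. Its divisor has the required properties.

Otherwise $\eta_m$ is defined for $m=a+1$. By Lemma \ref{le:nonzero} it is non-zero at the points of $Y\cap\Sigma$. Cut $Y$ down to a curve by general hyperplanes, and let $T$ be the normalization of a component that is not contracted in $J$. Then $\eta_m\ne0$ on $T$, while $\Theta\cdot T\ge1$ and $\cao(1)\cdot T\le\mathcal A\cdot T\le p^a$. The degree of $\can\otimes L_m$ lies between $2g-1$ and $d$. So Lemma \ref{le:picard}(2) gives
$$p^{2m}\le p^{2m}\,\Theta\cdot T\le gd\,p^m\,\cao(1)\cdot T\le gd\,p^{2m-1}.$$
This contradicts $p>gd$, and the Claim follows.

Put $a_0=1$, $a_{j+1}=3a_j+2$ and $N=a_{g+r}$. Apply the Claim to $P$, then to the components of the resulting divisor, and so on. At each stage, discard the components that miss $\Sigma$ and set aside those contained in a fibre. The components at stage $j$ have total degree at most $p^{a_j}$. Since $\dim P=g+r-1$, the image of $\Sigma$ in $J$ has at most $\sum_{j<g+r}p^{a_j}\le p^N$ points.
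\end{proof}

\section{Orders of active characters}

Theorem \ref{th:bound} will follow from the next statement by a base change.

\begin{theorem}\label{th:local}
There is a constant $c_0=c_0(g,s)$ such that, in the situation of Proposition \ref{pr:chain}, $p\ge c_0$ implies $n\le p^{c_0}$.
\end{theorem}

We first record an elementary estimate. Let $\varphi$ be Euler's function, and let $\nu(m)$ be the number of primes dividing $m$. For $m\ge1$ and $0<\delta<1$,
\begin{equation}\label{eq:sieve}
\#\{a\in(\bbz/m)^\times:\{a/m\}\ge1-\delta\}\ll\sqrt\delta\,\varphi(m),
\end{equation}
with an absolute constant. Indeed, the set is empty if $m<1/\delta$. Otherwise it has at most $\delta\varphi(m)+2^{\nu(m)}$ elements, and $2^{\nu(m)}/\varphi(m)\ll m^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{th:local}]
All constants depend only on $g$ and $s$. Suppose that $p\ge c_0$ and $n>p^{c_0}$, with $c_0$ large. Put
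$$R=4d+4,\qquad I=2r(R+1)+1 .$$

\emph{Step 1. A character close to the identity.}
Let $N$ be as in Proposition \ref{pr:count}. When $\chi$ runs through the generators of $\Gamma$, the number $\alpha_x(\chi^{p^i})$ is uniformly distributed among the reduced fractions with a fixed denominator. By \eqref{eq:sieve}, at least half of the generators have $D(\chi^{p^i})$ regular for all $i<N$.

Each of these generators gives a chain, by Proposition \ref{pr:chain}. There are at most $(s+1)p^{sN}$ possibilities for $\deg L_\chi$ and the $N$ divisors. By Proposition \ref{pr:count}, at least $\varphi(n)p^{-c_2}$ characters have isomorphic line bundles $L_\chi$ on the special fibre, for some constant $c_2$.

This number exceeds $(2s)^s\sqrt n$. By the pigeonhole principle, there are two of these characters, $\chi_1\ne\chi_2$, such that $\beta:=\alpha(\chi_1)-\alpha(\chi_2)$ satisfies
$$\|\beta\|:=\sum_x|\beta_x|\le n^{-1/(2s)}.$$
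The degrees being equal, we also have $\sum_x\beta_x=0$.

Put $\gamma=\chi_1\chi_2^{-1}$. An isomorphism $L_{\chi_2}\to L_{\chi_1}$ is multiplication by a $\gamma$-eigenfunction $f$ on the special fibre of $C'$, with divisor $\sum_x\beta_x\rho^*x$. That fibre is connected and $\gamma\ne1$, so $f$ is not constant. Thus $\beta\ne0$. Multiplication by $f^u$ shows that, for $\chi\in\Gamma$ and $u\in\bbz$,
\begin{equation}\label{eq:shift}
\alpha(\chi)+u\beta\in[0,1)^S\ \Longrightarrow\ \alpha(\chi\gamma^u)=\alpha(\chi)+u\beta\ \text{ and }\ L_{\chi\gamma^u}\cong L_\chi .
\end{equation}

\emph{Step 2. A decreasing sequence of dimensions.}
For $\chi\in\Gamma$, put $Q_0(\chi)=Q(L_\chi)$. Let $Q_{i+1}(\chi)$ be the space of $D(\chi^{p^i})$-successors of elements of $Q_i(\chi)$, and put $q_i(\chi)=\dim Q_i(\chi)$. Then:
\begin{enumerate}
\item[(a)] $q_0=r$ and $q_{i+1}\le q_i$, with strict inequality at $\chi$ if some element of $Q_i(\chi)$ has no successor;
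\item[(b)] $q_i(\chi)$ depends only on the class of $L_\chi$ and on the vector $\lfloor p^i\alpha(\chi)\rfloor$, by \eqref{eq:digits};
\item[(c)] $q_i(\chi)\ge1$ if $\chi$ is a generator, by Proposition \ref{pr:chain}.
\end{enumerate}

Let $\Gamma^*$ be the union of the cosets of $\langle\gamma\rangle$ that contain a generator. Fix $i<I$. Say that $\chi\in\Gamma^*$ is \emph{interior} if the numbers $a_x:=\alpha_x(\chi^{p^i})$ satisfy
$$\frac{R+r+1}p\le a_x\le1-\frac{R+r+1}p\ \text{ when }\beta_x\ne0,\qquad a_x<1-\frac rp\ \text{ when }\beta_x=0 .$$

At least half of the elements of $\Gamma^*$ are interior. To see this, suppose first that $\beta_x\ne0$. On each coset of $\langle\gamma\rangle$, the number $a_x$ is uniformly distributed on a coset of the subgroup of $\bbr/\bbz$ generated by $p^i\beta_x$. This subgroup has order at least $1/|p^i\beta_x|\ge p$. So the condition at $x$ fails for a proportion $O(1/p)$ of the characters. Suppose next that $\beta_x=0$. Then $a_x$ is constant on each coset, and all the cosets in $\Gamma^*$ contain equally many generators. By \eqref{eq:sieve}, the condition fails for a proportion $O(p^{-1/2})$.

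\emph{Step 3. A drop near each interior character.}
Choose a positive integer $m$ such that $b:=p^{i+1}m\beta$ satisfies $\frac12\le\|b\|<1$. This is possible for large $c_0$, and then $m\ge n^{1/(4s)}$. Let $\chi$ be interior. For $0\le u\le Rm$, each coordinate of $p^iu\beta$ has absolute value less than $R/p$. So by \eqref{eq:shift}, the characters $\chi\gamma^u$ in this range have the same line bundle and the same vector $\lfloor p^i\alpha\rfloor$.

One of them is a generator. Indeed, since $\chi\in\Gamma^*$, each prime dividing $n$ excludes at most one residue class of $u$. Among $m$ consecutive values of $u$, at least $m\varphi(n)/n-2^{\nu(n)}$ remain, and this is positive for large $c_0$. By (b) and (c), we conclude that $Q_i(\chi)\ne0$.

Put $L=L_{\chi^{p^i}}$, so that $\deg L=-\sum_x a_x$. For $0\le j\le R$, put
$$D^{(j)}:=D\bigl((\chi\gamma^{jm})^{p^i}\bigr)=\sum_x\lfloor pa_x+jb_x\rfloor\,x .$$
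These divisors are regular because $\chi$ is interior. Since $\sum_x b_x=0$, we have
\begin{align*}
\deg L^p\bigl(\max(D^{(j)},D^{(j+1)})\bigr)&\le\sum_x\max(b_x,0)=\tfrac12\|b\|<1,\\
\deg L^p\bigl(\min_jD^{(j)}\bigr)&\le R\sum_x\min(b_x,0)\le-\tfrac R4<-d .
\end{align*}
Lemma \ref{le:path} and (a) now give some $j\le R$ with $q_{i+1}(\chi\gamma^{jm})<q_i(\chi\gamma^{jm})$.

\emph{Step 4. Averaging.}
The set $\Gamma^*$ is stable under multiplication by $\gamma$. Summing over interior $\chi$ and over $j$, we find that the mean of $q_i-q_{i+1}$ on $\Gamma^*$ is at least $1/(2R+2)$. This holds for every $i<I$. Hence $r\ge I/(2R+2)$, contrary to the choice of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Extend scalars from the local ring at $\mathfrak p$ to $W$. We use the following form of Grothendieck's specialization theorem and Abhyankar's lemma \cite[Expos\'e XIII]{SGA}. A Galois \'etale cover of the geometric generic fibre of $U$, of degree prime to $p$, comes from an \'etale cover of $U$ over $W$. The normalization of $C$ in that cover is smooth over $W$, with \'etale reduced boundary.

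Let $U_1\to U$ be a component of the scheme of level $3$ structures on $E$. It is Galois of degree dividing $24$. Let $(C_1,S_1)$ be its compactification. The genus of $C_1$ and the degree of $S_1$ are bounded in terms of $g$ and $s$.

In the Hesse coordinate on $X(3)$, the classifying map is a function $\mu$ on $U_1$ such that $\mu^3-1$ is a unit. The divisor of this unit is supported on the disjoint sections that form $S_1$. So $\mu$ extends to a morphism $C_1\to X(3)$, and the preimage of the cusps is supported on $S_1$. The degree of $\mu$ is positive, and it is bounded by the Riemann--Hurwitz formula on the generic fibre. For large $p$ we are therefore in the setting of \S2.

An active character of order $n$ prime to $p$ restricts to an active character for $C_1$. The order of the restriction divides $n$ and is at least $n/24$. Now apply Theorem \ref{th:local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rank}]
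Let $n$ be the order of an active character. By Chebyshev's estimate, there is a prime $p\ge c$ with $p\nmid n\Delta$ and $p\ll1+\log(n\Delta)$. Thus $n\ll(1+\log n+\log\Delta)^c$. It follows that $n\le n_0$ for some $n_0\ll(1+\log\Delta)^c$.

There are at most $n_0^{2g+s+1}$ characters of order at most $n_0$. By Kummer theory, the multiplicity of $\chi$ is at most the dimension of $H^1_{\text{\'et}}(U_{\ov F},V_\ell E\otimes\chi^{-1})$. This dimension is $2(2g-2+s)$, because $U$ is affine and the coefficient system has no invariants.
\end{proof}

\section{Arbitrary covers of a very general surface}

Let $(C,S,E)$ be a triple over $\bbc$ with semistable reduction. Let $\omega$ be its Hodge bundle, of degree $h$. Let $Z$ be the divisor of the Kodaira--Spencer map $\omega\to\omega^{-1}\otimes\Omega^1_C(S)$, so that $\deg Z=2g-2+s-2h$.

The support of $Z$ consists of the points of good reduction which lie in $S$ or at which the period map ramifies. For $b\in\bbc$, let $Z_b$ be the part of $Z$ on which the $j$-invariant equals $b$.

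\begin{theorem}\label{th:generic}
Suppose that the distinct values of $j$ on $Z$ are algebraically independent over $\bbq$, and that $\deg Z_b<h$ for each of these values $b$. Then $E(\Omega)$ is a torsion group.
\end{theorem}

\begin{proof}
Let $P\in E(\Omega)$ with $2P\ne0$. Choose a finite extension $K'\subset\Omega$ of $K$ over which $P$ and $E[4]$ are rational, and let $\rho:C'\to C$ be the corresponding cover. Over $K'$ the curve has an equation $y^2=x(x-1)(x-\lambda)$.

The Kodaira--Spencer divisor of $C'$ is $\rho^*Z$. So if $\lambda$ has ramification index $e\ge2$ at a point $z$, and $\lambda(z)\notin\{0,1,\infty\}$, then $z$ has multiplicity at least $e-1$ in $\rho^*Z$. In particular $\lambda(z)$ is then transcendental.

Extend $j(Z)$ to a transcendence basis of $\bbc/\bbq$. For an element $b$ of this basis, let $\delta=\partial/\partial b$. Extend this derivation of $\bbc$ to $K'$ by requiring that $\delta\lambda=0$. Consider the rational section
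$$\ell(P)=\frac{\delta(x(P))}{y(P)}\Bigl(\frac{dx}y\Bigr)^{-1}$$
of $\rho^*\omega^{-1}$. We claim that its poles are bounded by $\rho^*Z_b$.

Fix $z\in C'$. Choose a formal parameter $w$ with $w^e=\lambda-\lambda(z)$, or with $w^e=1/\lambda$ if $z$ is a pole. In the latter case we interpret $\delta(\lambda(z))$ as $0$. The derivation $\delta$ is the restriction to $K'$ of the derivation
$$\delta_0-\frac{\delta(\lambda(z))}{e\,w^{e-1}}\,\frac{d}{dw}$$
of $\bbc((w))$, where $\delta_0$ acts on the coefficients. Indeed, both extend $\delta$ on $\bbc$ and both kill $\lambda$. Put $m=e-1$ if $\delta(\lambda(z))\ne0$, and $m=0$ otherwise. Then $w^m\delta$ preserves $\bbc[[w]]$. If $m>0$, then $j(z)$ belongs to the basis and is not killed by $\delta$, so $j(z)=b$. Thus $m$ is at most the multiplicity of $z$ in $\rho^*Z_b$.

The N\'eron model of $E$ over $\bbc[[w]]$ comes from a smooth group scheme $G$ over a subring $A_0$ killed by $\delta$. If $\lambda(z)\notin\{0,1,\infty\}$, take the Legendre scheme over $A_0=\ov\bbq[\lambda,1/(\lambda(1-\lambda))]$. Otherwise take the N\'eron model over $A_0=\ov\bbq[[w]]$. The point $P$ is an $A_0$-morphism $\Spec\bbc[[w]]\to G$. Pull back a generator of the invariant differentials, and contract it with the $A_0$-derivation $w^m\delta$. The result lies in $\bbc[[w]]$. Hence $w^m\ell(P)$ is regular at $z$, which proves the claim.

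Since $\deg Z_b<h$, we get $\ell(P)=0$. So both coordinates of $P$ are killed by all the derivations $\delta$. The same is then true of the coefficients of their minimal polynomials over $\bbc(\lambda)$, which therefore lie in $\ov\bbq(\lambda)$.

It follows that the branch points of $\bbc(\lambda,P)/\bbc(\lambda)$ are algebraic. But this field lies in $K'$, whose branch points other than $0,1,\infty$ are transcendental. Hence $P$ is a section of the Legendre scheme over a finite \'etale cover of $\bbp^1-\{0,1,\infty\}$. All such sections are torsion, by Shioda's theorem \cite[Theorem 5.1]{Sh}; see also \cite[Theorem 2.5]{CZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
The discriminant has $12h$ simple roots, and the fibres at $0$ and $\infty$ are smooth. So $E_{A,B}$ is semistable, $\deg\omega=h$, $\deg Z=10h$, and $Z$ contains $0$ and $\infty$.

Let $F_0\subset\bbc$ be the algebraic closure of $\bbq(j(Z))$. The branch values of $j:\bbp^1\to\bbp^1$, as well as $j(0)$ and $j(\infty)$, are defined over $F_0$. Hence this cover descends to $F_0$ together with the points $0$ and $\infty$. That is, $j(t)=j_0(ut)$ with $j_0\in F_0(t)$ and $u\in\bbc^\times$.

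As $A$ and $B$ are coprime, $j$ determines $(A^3,B^2)$ up to a common scalar. So the transcendence degree of $F_0$ is at least $(10h+2)-2=\deg Z$. Consequently $Z$ is reduced, and $j$ takes distinct, algebraically independent values on it. Since $h\ge2$, Theorem \ref{th:generic} applies.
\end{proof}

\section{Specialization in the abelian tower}

Let $T$ be a non-empty open subset of $\mathbb A^m_\bbq$. A \emph{family of triples} over $T$ consists of a smooth projective curve over $T$, a finite \'etale divisor on it, and an elliptic scheme on the complement, such that each fibre $(C_\tau,S_\tau,E_\tau)$ is a triple.

\begin{theorem}\label{th:special}
For a set of $\tau\in T(\bbq)\cap\bbz^m$ of density $1$ in $\bbz^m$, the rank of $E_\tau(\Omega_\tau^{\ab})$ equals the corresponding rank for the generic fibre.
\end{theorem}

\begin{proof}
After shrinking $T$, the family extends over $\bbz[x_1,\dots,x_m,1/f]$ for some non-zero integral polynomial $f$. Every prime not dividing $f(\tau)$ is then good for the fibre at $\tau$. Let $c$ be the constant of Theorem \ref{th:bound}, and let $n_0$ be large.

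We first bound the proportion of $\tau\in[-X,X]^m$, with $f(\tau)\ne0$, that have an active character of order $n>n_0$. Let $i$ be the largest integer with $2^{ic}\le n$. By Theorem \ref{th:bound}, every prime in $(2^{i-1},2^i)$ divides $nf(\tau)$. At most $3c$ of these primes divide $n$, so at least half of them divide $f(\tau)$. In particular $2^i\ll\log X$.

Each prime in this interval divides $f(\tau)$ for a proportion $O(2^{-i})$ of the box. By Markov's inequality, the proportion of $\tau$ for which at least half of them do so is also $O(2^{-i})$. Summing over $i$, we see that the set in question has upper density $O(n_0^{-1/c})$.

For the remaining $\tau$, the rank of $E_\tau(\Omega^{\ab}_\tau)$ is attained over the maximal abelian layer of exponent $n_0!$. By \cite[Theorem A]{DT}, the same holds for the generic fibre once $n_0$ is large. Shrink $T$ again and pass to a finite \'etale cover $T'\to T$. We may then assume that the minimal elliptic surfaces over this layer form a smooth projective family $\mathcal X\to T'$, with constant configuration of singular fibres.

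Consider the $\ell$-adic representation of $\pi_1(T)$ on the second cohomology of the fibres of $\mathcal X\to T$. For $\tau$ outside a thin set, the Galois group at $\tau$ has the same image as $\pi_1(T)$ \cite[\S10.6]{Se}. At each point of $T'$ above such a $\tau$, the Galois image is therefore open in the image of $\pi_1(T')$. By Andr\'e's theorem \cite[Th\'eor\`eme 5.2]{An}, the geometric Picard number at such a point is the generic one. By the Shioda--Tate formula \cite[\S1]{Sh}, so is the Mordell--Weil rank.

Thin sets have density $0$ \cite[Chapter 13]{Se}. So the exceptional set has upper density $O(n_0^{-1/c})$ for every large $n_0$, and hence has density $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Let $T$ be the set of pairs $(A,B)$ whose discriminant has $12h$ distinct non-zero roots. By Theorem \ref{th:main}(1), the generic rank is zero. By Theorem \ref{th:special}, the group $E_{A,B}(\Omega^{\ab})$ is torsion for a set of pairs of density $1$.

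For every pair in $T$, all the singular fibres have type $I_1$. The monodromy group is therefore $\mathrm{SL}_2(\bbz)$ \cite[Part II]{Mo}. A torsion point defined over $\Omega^{\ab}$ corresponds to an element of $(\bbq/\bbz)^2$ fixed by the commutator subgroup. The commutator $M$ of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ has trace $3$, so $\det(M-1)=-1$. Hence the only such point is $0$.
\end{proof}

\end{document}
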